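# Asymptotically optimal cross-validation for highest density region estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the bandwidth of a kernel estimator of a highest-density region can be chosen from the data as well as by an oracle who knows the density. Near the boundary of the region, we assume only a Hölder continuous, nonvanishing gradient. In every dimension $d\ge2$ we construct a cross-validation rule whose excess-mass loss is almost surely asymptotic to that of the best bandwidth for the sample at hand. For the probability of the symmetric difference, a companion rule is within a factor 3 of the oracle, and is asymptotically optimal when the density has two continuous derivatives. The results are sharp: no selector improves on the factor 3, and when $d=1$ no estimator is within any finite factor of the oracle, for either loss.

## 1. Introduction

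A highest-density region (HDR) is a set of smallest volume among those with a given probability content [Hyndman (1996)]. It is usually estimated by the corresponding region of a kernel density estimate. The error then depends mainly on how the estimate behaves along one contour, so a bandwidth that suits the density as a whole can be poor for the region.

Samworth and Wand (2010) began the study of bandwidth selection for this problem, in one dimension. Doss and Weng (2018) treated higher dimensions, and Qiao (2020) treated level sets under the excess-mass loss. All three papers expand the risk for a density with at least two derivatives, and then estimate the derivatives in the expansion.

For estimating the density itself, much stronger guarantees exist. Stone (1984) proved that least squares cross-validation [Rudemo (1982), Bowman (1984)] asymptotically attains the smallest integrated squared error over all bandwidths, whatever the smoothness of the density. Devroye and Lugosi (1996) gave a selector within a factor 3 of the best bandwidth in $L^1$. There are two obstacles to such results for HDRs. The loss is, to first order, an integral over an unknown surface on which no observations fall. The level that defines this surface is also unknown.

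In this article we overcome both obstacles when $d\ge2$ and determine the best possible factors. For densities with a Hölder continuous, nonvanishing gradient at the contour, the smallest asymptotic ratio to the oracle risk that a selector can guarantee is as follows.

| Loss | $d=1$ | $d\ge2$ |
|---|---|---|
| Excess mass | $\infty$ | $1$ |
| Probability of the symmetric difference | $\infty$ | $3$ |

Our selectors use no derivative estimates and no knowledge of the Hölder exponent. They do not require the optimal bandwidth to be unique, or even to have a definite order of magnitude.

Theory for level sets and HDRs includes Hartigan (1987), Polonik (1995), Tsybakov (1997), Cadre (2006), Mason and Polonik (2009), Rigollet and Vert (2009) and Ohn (2026). Singh, Scott and Nowak (2009) obtain adaptive rates in Hausdorff distance. Lei, Robins and Wasserman (2013) propose choosing the bandwidth that minimizes the volume of a conformal region. These works concern rates and limit distributions. We know of no earlier HDR selector that has been shown to compete with the best bandwidth without a second-order risk expansion.

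Section 2 approximates the losses uniformly in the bandwidth and bounds the oracle loss from below. Section 3 gives the main theorem, the selectors and the impossibility results. Proofs are in the Appendix.

## 2. Asymptotic loss results

Fix $\tau\in(0,1)$. For a density $F$ on $\mathbb R^d$, let
$$F_\tau=\inf\Big\{y>0:\int F\,1_{\{F\ge y\}}\le1-\tau\Big\}.$$
Let $X_1,X_2,\dots$ be independent with density $f$ and distribution $P$. Write $t=f_\tau$, $R=\{f\ge t\}$ and $\Gamma=\{f=t\}$, and let $\lambda$ denote Lebesgue measure. The error of a Borel set $A$ is measured by
$$L_1(A)=P(A\triangle R)\qquad\text{or}\qquad L_2(A)=\int_{A\triangle R}|f-t|.$$
The first is the loss of Samworth and Wand (2010). The second is the excess-mass loss. Since
$$L_2(A)=t\{\lambda(A)-\lambda(R)\}-\{P(A)-(1-\tau)\},\tag{2.1}$$
it is proportional to the excess volume of any set with the correct probability content.

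For a symmetric positive definite matrix $H$, let $K_H$ be the $N(0,H^2)$ density, and put
$$\hat f_H(x)=\frac1n\sum_{i=1}^nK_H(x-X_i),\qquad \hat R_H=\{\hat f_H\ge(\hat f_H)_\tau\}.$$
We use the following conditions.

**(A1):** $f$ is uniformly continuous. For some $\beta\in(1,2]$, it has a gradient on a neighborhood of $\Gamma$ that is Hölder continuous of order $\beta-1$ and does not vanish on $\Gamma$.

**(A2):** The bandwidths range over $\mathcal H_n=\{hS:0<h\le h^+,\ S\in\mathcal S\}$. Here $\mathcal S$ is a compact set of symmetric positive definite matrices of determinant 1 that contains $I$, and $n^{-1/(2d+4)}\le h^+=h_n^+\to0$.

Condition (A2) covers scalar bandwidths and full matrices with bounded eigenvalue ratios. It places no lower limit on $h$. For $H=hS$, define
$$\Lambda=\log n,\qquad \sigma_H=(nh^d)^{-1/2},\qquad h^-=n^{-1/(d+2)}\Lambda^3 .$$
Let $\nu$ be surface measure on $\Gamma$ divided by $|\nabla f|$, and let $\|\cdot\|_p$, for $p=1,2$, be the norm of $L^p(\nu)$. Let $e_H$ be the restriction of $\hat f_H-(\hat f_H)_\tau$ to $\Gamma$.

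**Theorem 1.** *Assume (A1) and (A2). With probability $1-O(n^{-3})$, the following hold.*

*(i) Uniformly over $H\in\mathcal H_n$ with $h\ge h^-$,*
$$L_1(\hat R_H)=\{t+o(1)\}\|e_H\|_1,\qquad L_2(\hat R_H)=\{\tfrac12+o(1)\}\|e_H\|_2^2 .$$

*(ii) If $d\ge2$, then for a constant $c>0$, all $H\in\mathcal H_n$ and $p=1,2$,*
$$L_p(\hat R_H)\ge c\min(1,\sigma_H+h^2)^p\ge c\,n^{-2p/(d+4)} .$$

Part (i) is a version, under weaker smoothness, of the approximations of Cadre (2006) and Qiao (2020). Part (ii) tells us how accurately a selector must compare bandwidths. Its bias term is present for every $f$, even one that is harmonic near $\Gamma$, because smoothing always moves mass out of $R$.

## 3. Bandwidth selection

For an estimator $\hat A_n$ of $R$, define the relative risk
$$\mathrm{RR}_p(\hat A_n,f)=\frac{\mathbb E L_p(\hat A_n)}{\inf_{H\in\mathcal H_n}\mathbb E L_p(\hat R_H)} .$$
Our main result concerns the selectors $\hat H_1$ and $\hat H_2$ of Section 3.1.

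**Theorem 2.** *Assume (A1) and (A2), and let $d\ge2$.*

*(i) Almost surely,*
$$\frac{L_2(\hat R_{\hat H_2})}{\inf_{H\in\mathcal H_n}L_2(\hat R_H)}\longrightarrow1 .$$

*(ii) Almost surely,*
$$\limsup_{n\to\infty}\frac{L_1(\hat R_{\hat H_1})}{\inf_{H\in\mathcal H_n}L_1(\hat R_H)}\le3 .$$

*(iii) If $f$ is twice continuously differentiable near $\Gamma$, the ratio in (ii) tends to 1 almost surely.*

*In the three cases, $\limsup_n\mathrm{RR}_p(\hat R_{\hat H_p},f)$ is at most 1, 3 and 1, respectively.*

Part (i) is the analogue of Stone's theorem. The oracle in the denominators sees both the density and the sample. One consequence is that the usual nonparametric rate is attained without knowledge of $\beta$ and without a logarithmic factor.

**Corollary 3.** *Under the conditions of Theorem 2, $\mathbb EL_p(\hat R_{\hat H_p})=O(n^{-p\beta/(2\beta+d)})$ for $p=1,2$.*

### 3.1. Cross-validation on the contour

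We validate on a thin band around a provisional contour, and then move the band to the contour of the winning estimate. Put
$$m=\lceil n/\Lambda^2\rceil,\qquad w=n^{-1/3}\Lambda^4,\qquad \mathcal H_n^\circ=\{H\in\mathcal H_n:h^-\le h\le n^{-1/(2d+4)}\}.$$
Let $\mathcal G_n\subset\mathcal H_n^\circ$ be an $n^{-2}$-net of $\mathcal H_n^\circ$ whose size is polynomial in $n$. The algorithm for $\hat H_p$ is:

1. Set aside the last $m$ observations, with empirical distribution $P_m$. For $H\in\mathcal G_n$, let $\tilde f_H$ be the kernel estimate from the other $n-m$ observations, and let $G_H=\tilde f_H-(\tilde f_H)_\tau$. Take any $H_0\in\mathcal G_n$.
2. Let $y$ be the largest multiple of $1/n$ with $P_m(\tilde f_{H_0}\ge y)\ge1-\tau$. Form the band $B=\{|\tilde f_{H_0}-y|\le w\}$.
3. Estimate the level by $\tilde t=P_m(B)/\lambda(B)$, and put $F_H=G_H+\tilde t$.
4. Replace $H_0$ by a minimizer over $\mathcal G_n$ of $\mathrm{CV}_p$, where
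$$\mathrm{CV}_2(H)=\int_BF_H^2\,d\lambda-2\int_BF_H\,dP_m,\qquad \mathrm{CV}_1(H)=\max_{\varphi\in\Phi}\Big|\int_B\varphi F_H\,d\lambda-\int_B\varphi\,dP_m\Big|$$
and $\Phi=\{\operatorname{sgn}(3G_H-4G_{H'}+G_{H''}):H,H',H''\in\mathcal G_n\}$.
5. Carry out 2–4 a total of $\lceil\Lambda\rceil$ times, and let $\hat H_p$ be the final $H_0$.

Ties and undefined cases are resolved in any fixed way. The region $\hat R_{\hat H_p}$ is computed from all $n$ observations. The logarithmic factors were chosen to shorten the proof, and we make no finite-sample claims for them.

The proof shows that the errors $\|e_H\|_p$ are compared with a remainder $o(n^{-1/3})$, whatever the dimension. The lower bound $n^{-2/(d+4)}$ is at least $n^{-1/3}$ exactly when $d\ge2$.

Several ingredients have precedents. Local cross-validation appears in Hall and Schucany (1989). Horowitz (1992) used smoothing at a boundary to improve on cube-root rates, and Hall and Kang (2005) noted the need for such averaging when cross-validating classifiers. The quantile in 2 is that of Hyndman (1996). The criterion $\mathrm{CV}_1$ is a minimum distance rule in the sense of Yatracos (1985) and Devroye and Lugosi (1996). Its use of a higher-order comparison follows the double kernel idea of Devroye (1989).

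### 3.2. Limits of automatic selection

The restriction $d\ge2$ cannot be removed, even by leaving the class of kernel estimators.

**Theorem 4.** *Assume (A2), and let $d=1$, $\beta\in(1,2)$ and $p\in\{1,2\}$. For every sequence of estimators $\hat A_n$ there is a density $f$, satisfying (A1) with exponent $\beta$, such that $\limsup_n\mathrm{RR}_p(\hat A_n,f)=\infty$.*

Thus the two derivatives underlying the univariate theory of Samworth and Wand (2010) cannot be reduced to any smaller Hölder exponent. The constant in Theorem 2(ii) is also exact.

**Theorem 5.** *Assume (A2), and let $d\ge2$ and $\beta\in(1,2)$. For every sequence of selectors $\hat H$ with values in $\mathcal H_n$ there is a density $f$, satisfying (A1) with exponent $\beta$, such that $\limsup_n\mathrm{RR}_1(\hat R_{\hat H},f)\ge3$.*

In both theorems $f$ does not depend on $n$. Theorem 4 uses a two-point argument, as in the theory of pointwise adaptation [Brown and Low (1996)]. Theorem 5 uses moment matching [Lepski, Nemirovski and Spokoiny (1999)], and its geometry resembles the factor 3 lower bounds for selection among specially designed densities [Bousquet, Kane and Moran (2019), Aamand et al. (2025)]. Here the candidates cannot be designed, since they are Gaussian kernel estimates. Instead, we use the direction normal to the contour to make their bias trace out a prescribed curve as the bandwidth varies.

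## Appendix: Proofs

The constants $c,C>0$ may change from line to line. "With high probability" means with probability $1-O(n^{-3})$. We put $\ell_1=L_1/t$ and $\ell_2=(2L_2)^{1/2}$. A bar denotes the $\nu$-average of a function on $\Gamma$.

### Preliminaries

A uniformly continuous density is bounded and vanishes at infinity, so $\Gamma$ is a compact $C^1$ hypersurface and $P(R)=1-\tau$. Choose a smooth, compactly supported vector field $v$ with $v\cdot\nabla f>0$ on $\Gamma$. For small $\rho\in(0,t/2)$, each point of $N=\{|f-t|\le\rho\}$ has unique coordinates $(z,u)\in\Gamma\times[-\rho,\rho]$, where $z$ is the point at which its flow line in $N$ meets $\Gamma$, and $u=f-t$.

In these coordinates $d\lambda=J(z,u)\,d\nu(z)\,du$. If $x$ is reached from $z$ in time $s$, then
$$J(z,u)=\frac{(v\cdot\nabla f)(z)}{(v\cdot\nabla f)(x)}\exp\Big(\int_0^s\operatorname{div}v\Big).$$
Hence $J(z,0)=1$, and $J$ is bounded above and below and is Hölder of order $\beta-1$ in $u$, uniformly in $z$. In particular $\lambda(|f-t|\le\varepsilon)\le C\varepsilon$ for $\varepsilon\le\rho$, which gives
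$$\ell_p(A)\ge c\,\lambda\big((A\triangle R)\cap\{f\ge t/2\}\big).\tag{A.1}$$

**Lemma 6.** *Let $F$ be a density with $\|F-f\|_\infty+\sup_N|\nabla F-\nabla f|\le\delta$. The following hold uniformly as $\delta\to0$.*

*(a) If $y=t+o(1)$, $A=\{F\ge y\}$ and $e=(F-y)|_\Gamma$, then*
$$\ell_p(A)=\{1+o(1)\}\|e\|_p,\qquad P(A)-(1-\tau)=t\int e\,d\nu+o(\|e\|_1).$$

*(b) $|\tilde F_\tau-F_\tau|\le C\|\tilde F-F\|_\infty$ for every density $\tilde F$ sufficiently close to $F$ in supremum norm.*

*(c) If $e=(F-F_\tau)|_\Gamma$ and $D=(F-f)|_\Gamma$, then*
$$e=D-\bar D+\bar e,\qquad t\,\nu(\Gamma)\,\bar e=\int_R(f-F)+o(\|e\|_1).\tag{A.2}$$

*Proof.* Outside $N$, the sets $A$ and $R$ agree. Inside $N$ we have $\partial_uF=1+O(\delta)$, so $A=\{u\ge u_0(z)\}$ with $u_0=-e\{1+O(\delta)\}$. Integrating over $u$ between $0$ and $u_0$ gives (a).

For (b) we follow Step 1 of the proof of Theorem 1 in Samworth and Wand (2010). The function $\psi_F(y)=\int F1_{\{F\ge y\}}$ is continuous near $t$ and decreases there at a rate bounded below. With $\varepsilon=\|\tilde F-F\|_\infty$,
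$$\psi_F(y+\varepsilon)-C\varepsilon\le\psi_{\tilde F}(y)\le\psi_F(y-\varepsilon)+C\varepsilon .$$
Applied to the pair $(f,F)$, this shows that $F_\tau=t+O(\delta)$. Applied to $(F,\tilde F)$, it then gives (b).

In (c), $e-D$ is constant. With $A=\{F\ge F_\tau\}$,
$$0=\int_AF-\int_Rf=\int(1_A-1_R)F-\int_R(f-F).$$
The first integral on the right is $t\int e\,d\nu+o(\|e\|_1)$, as in (a). ∎

**Lemma 7.** *Let $d\ge2$, $h\le n^{-1/(2d+4)}$ and $\sigma_H\le C$. Suppose that a statistic $W$ changes by at most $\{k(x)+k(x')\}/n$ when one observation moves from $x$ to $x'$, where $0\le k\le C/h$ and $\int k\le C$. Then for each $q>0$, with probability at least $1-n^{-q}$,*
$$|W-\mathbb EW|\le C_q\,\sigma_H(\Lambda h^{d-1})^{1/2}=o(\sigma_H).$$

*Proof.* The $i$th Doob martingale difference is bounded by $\{k(X_i)+\mathbb Ek(X_1)\}/n$. It is therefore at most $C/(nh)$, and its conditional variance is at most $C/(n^2h)$. Bernstein's inequality for martingales bounds the deviation by $C_q[\{\Lambda/(nh)\}^{1/2}+\Lambda/(nh)]$. Finally, $1/(nh)=\sigma_H^2h^{d-1}$. ∎

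Each level surface in $N$ has area at most $Cr^{d-1}$ inside any ball of radius $r$. Writing $x(z,u)$ for the point with coordinates $(z,u)$, we deduce that
$$\sup_{x,u}\int_\Gamma K_H\{x(z,u)-x\}\,d\nu(z)\le C/h.\tag{A.3}$$
Let $f_H=K_H*f$ and $Z_H=\hat f_H-f_H$.

**Lemma 8.** *(a) Uniformly over $\mathcal H_n$, we have $\|f_H-f\|_\infty\to0$,*
$$\sup_N|f_H-f|+h\sup_N|\nabla f_H-\nabla f|\le Ch^\beta,$$
*and*
$$\int_R(f-f_H)=\{\tfrac12+o(1)\}\int_\Gamma|H\nabla f|^2d\nu\asymp h^2.\tag{A.4}$$

*(b) With high probability, for all $H\in\mathcal H_n$ with $h\ge h^-$,*
$$\|Z_H\|_\infty+h\sup_N|\nabla Z_H|\le C\sigma_H\Lambda^{1/2},\qquad\Big|\int_RZ_H\Big|\le C(\Lambda/n)^{1/2}.$$

*(c) If $d\ge2$ and $\Gamma'\subset\Gamma$ is a nonrandom Borel set, then with high probability, for all $H\in\mathcal H_n^\circ$,*
$$\int_{\Gamma'}|Z_H|\,d\nu\le\{C\nu(\Gamma')+o(1)\}\sigma_H.$$

*Proof.* The first bounds in (a) follow from uniform continuity, Taylor expansion and the Gaussian tails. The heat equation and the divergence theorem give
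$$\int_R(f-f_H)=-\frac12\int_0^1\!\!\int_R\operatorname{div}(H^2\nabla f_{\sqrt sH})\,d\lambda\,ds=\frac12\int_0^1\!\!\int_\Gamma\nabla f^{\top}H^2\nabla f_{\sqrt sH}\,d\nu\,ds,$$
which proves (A.4).

For (b), the relative deviation inequality for Vapnik–Chervonenkis classes [see Boucheron, Bousquet and Lugosi (2005), Section 5] says that, with high probability, the empirical measure of every ellipsoid $E$ is within $C[\{P(E)\Lambda/n\}^{1/2}+\Lambda/n]$ of $P(E)$. Integrating over the upper level sets of $K_H(x-\cdot)$ gives $\|Z_H\|_\infty\le C(\sigma_H\Lambda^{1/2}+\sigma_H^2\Lambda)$.

The other two bounds in (b) follow from the Bernstein and Hoeffding inequalities on a net of polynomial size. Such a net suffices because the quantities are Lipschitz in $(x,H)$ with constants polynomial in $n$. Part (c) follows in the same way from $\mathbb E|Z_H|\le C\sigma_H$ and Lemma 7, with $k(x)=\int_\Gamma K_H(z-x)\,d\nu(z)$. ∎

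### Proof of Theorem 1

**Step 1.** By Lemma 8, with high probability all $\hat f_H$ with $h\ge h^-$ satisfy the hypothesis of Lemma 6 with a common nonrandom $\delta\to0$. This proves (i).

If $h\ge n^{-1/(d+4)}$, then (A.2), (A.4) and Lemma 8(b) give $\|e_H\|_1\ge ch^2$. Since $\sigma_H\le h^2$ in this range, (ii) holds there.

**Step 2.** The function $\hat f_H$ is analytic and nonconstant, so its level surfaces are null. Hence $\hat R_H$ has the least volume among sets of $\hat f_H$-mass at least $1-\tau$. One such set is the union of the balls of radius $Ch$ about the observations, so
$$\lambda(\hat R_H)\le Cnh^d.\tag{A.5}$$
If $nh^d\le c_0$ for a small $c_0>0$, then $\lambda(R\setminus\hat R_H)\ge\lambda(R)/2$, and (ii) follows from (A.1).

**Step 3.** It remains to treat $(c_0/n)^{1/d}\le h\le n^{-1/(d+4)}$, where $h^2\le\sigma_H\le C$. Fix $H$ and a nonrandom level $y$, and write $\sigma=\sigma_H$. Let $s=1$ on $R$ and $s=-1$ elsewhere.

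For $x\in N$, the variable $Z_H(x)$ has mean zero, variance at least $c\sigma^2$ and fourth moment at most $C\sigma^4$. By Hölder's inequality, its positive and negative parts each have mean at least $c\sigma$. The Paley–Zygmund inequality then gives, for a small constant $\varepsilon>0$,
$$\mathbb P\{s(x)Z_H(x)\le-3\varepsilon\sigma\}\ge c.$$

Form a set $B_0\subset N$ by taking $0\le u\le\varepsilon\sigma/2$ when $f_H(z)\le y$, and $-\varepsilon\sigma/2\le u<0$ otherwise. Since $0<\partial_uf_H\le2$, we have $s(f_H-y)\le\varepsilon\sigma$ on $B_0$. Therefore
$$W=\int_{B_0}\min\Big\{1,\Big(\frac{-s(\hat f_H-y)}{\varepsilon\sigma}-1\Big)_+\Big\}\,d\lambda$$
has $\mathbb EW\ge c\sigma$. By (A.3), Lemma 7 applies with $k(x)=(\varepsilon\sigma)^{-1}\int_{B_0}K_H(x'-x)\,dx'$. So, with probability at least $1-n^{-q}$, a subset of $N$ of volume at least $c\sigma$ satisfies $s(\hat f_H-y)<-\varepsilon\sigma$.

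These points lie in $\{\hat f_H\ge y\}\triangle R$, and they remain there if $\hat f_H-y$ is changed by at most $\varepsilon\sigma$. A union bound over a polynomial net therefore gives the conclusion simultaneously for all $H$ in this range and all $0\le y\le Cn$. This includes $y=(\hat f_H)_\tau$, and (A.1) completes the proof. ∎

**Remark.** By (A.5), $L_p(\hat R_H)\le Cn$ always, so exceptional events contribute $O(n^{-2})$ to the risk. Thus (A.2) and (A.4) give, for $h\ge h^-$,
$$\mathbb EL_p(\hat R_H)\le C(\|f_H-f\|_p+\sigma_H+h^2)^p.\tag{A.6}$$

For later use, let $\|g\|_*$ be the sum of $\int|g|$, $\|g\|_\infty$, $\|\nabla g\|_\infty$ and the $(\beta-1)$-Hölder constant of $\nabla g$. All densities in a small $\|\cdot\|_*$-ball about $f$ satisfy (A1). They admit the same $v$ and $\rho$, a common modulus of continuity, and common gradient and Hölder bounds near their contours. All constants and $o(1)$ terms above are therefore uniform over such a ball.

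### Proof of Theorem 2

Condition on the first $n-m$ observations. By Lemma 8, with high probability, uniformly over $\mathcal G_n$,
$$\|\tilde f_H-f\|_\infty=o(1),\qquad\sup_N|\nabla\tilde f_H-\nabla f|\le\eta:=\Lambda^{-5}.$$
Writing $\tilde e_H=G_H|_\Gamma$, we then have on $N$
$$G_H(z,u)=\tilde e_H(z)+u+O(\eta|u|).\tag{A.7}$$
Steps 1–4 analyze one round of the algorithm, on an event that does not depend on $H_0$. The symbol $\Delta$ denotes any quantity that is $o(\|\tilde e_{H_0}\|_p+n^{-1/3})$, uniformly in all the bandwidths involved.

**Step 1. The band is centered.** The Dvoretzky–Kiefer–Wolfowitz inequality and a union bound show that, with high probability, $y=t+o(1)$ and
$$P(\tilde f_{H_0}\ge y)=1-\tau+O\{(\Lambda/m)^{1/2}\}$$
for every $H_0$. Let $\alpha=(\tilde f_{H_0}-y)|_\Gamma$, which differs from $\tilde e_{H_0}$ by a constant. Lemma 6(a) gives $\bar\alpha=o(\|\alpha\|_1+n^{-1/3})$. Hence
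$$\bar\alpha=\Delta,\qquad\|\alpha\|_p\le C\|\tilde e_{H_0}\|_p+\Delta .$$

Let $\pi$ be Lebesgue measure on $B$ divided by $2w$. Above $z$, the band is an interval with endpoints $u_0\pm w\{1+O(\eta)\}$, where $u_0=-\alpha(z)\{1+O(\eta)\}$. The $z$-marginal of $\pi$ thus has density $1+o(1)$ with respect to $\nu$. On this interval, the Hölder continuity of $J$ gives
$$\frac1{2w}\int(u-u_0)J(z,u)\,du=O(\eta w+w^\beta)=o(n^{-1/3}).$$
It follows that
$$\int u\,d\pi=\Delta,\qquad\eta\,\|u\|_{L^p(\pi)}=\Delta.\tag{A.8}$$

**Step 2. The validation noise is negligible.** Put
$$U(g)=\frac1{2w}\int_Bg\,d(P_m-P),\qquad r=\Big(\frac\Lambda{mw}\Big)^{1/2}=o(n^{-1/3}).$$
For fixed $H_0$, $y$ and $g$, Bernstein's inequality gives, with probability at least $1-n^{-q}$,
$$|U(g)|\le C_q\big(r\|g\|_{L^2(\pi)}+r^2\|g\|_\infty\big).\tag{A.9}$$
Take a union bound over $H_0$, over the multiples $y$ of $1/n$ near $t$, and over $g=1$, $g\in\Phi$ and $g=G_H-G_{H'}$. There are polynomially many cases, so (A.9) holds for all of them with high probability.

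**Step 3. Error on the band equals error on the contour.** By (A.8) and (A.9),
$$\tilde t-t=\frac{\int u\,d\pi+U(1)}{\pi(B)}=\Delta .$$
Together with (A.7) and (A.8), this yields
$$x_H:=\|F_H-f\|_{L^p(\pi)}=\{1+o(1)\}\|\tilde e_H\|_p+\Delta.\tag{A.10}$$
The same relation holds for $F^\sharp=(4F_{H'}-F_{H''})/3$ and $\tilde e^\sharp=(4\tilde e_{H'}-\tilde e_{H''})/3$.

**Step 4. One round contracts.** Let $H_*$ minimize $\mathrm{CV}_p$. When $p=2$,
$$\mathrm{CV}_2(H)/(2w)=x_H^2-\|f\|_{L^2(\pi)}^2-2U(F_H).$$
Thus (A.9) gives $x_{H_*}^2\le x_H^2+Cr(x_{H_*}+x_H)+Cr^2$, and so $x_{H_*}\le x_H+Cr$, for every $H\in\mathcal G_n$.

When $p=1$, we use $|\varphi|\le1$ for an upper bound and $\varphi=\operatorname{sgn}(F_H-F^\sharp)\in\Phi$ for a lower bound:
$$x_H+Cr\ \ge\ \frac{\mathrm{CV}_1(H)}{2w}\ \ge\ \|F_H-F^\sharp\|_{L^1(\pi)}-\|F^\sharp-f\|_{L^1(\pi)}-Cr\ \ge\ x_H-2\|F^\sharp-f\|_{L^1(\pi)}-Cr .$$

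Define
$$M_2=\min_H\|\tilde e_H\|_2,\qquad M_1=\min_H\|\tilde e_H\|_1+2\min_{H',H''}\|\tilde e^\sharp\|_1 .$$
In both cases, (A.10) provides a nonrandom $\varepsilon_n\to0$ such that
$$\|\tilde e_{H_*}\|_p\le(1+\varepsilon_n)M_p+\varepsilon_n\big(\|\tilde e_{H_0}\|_p+n^{-1/3}\big).$$
The initial error is bounded and $\varepsilon_n^{\Lambda}=o(n^{-1/3})$. Iterating gives
$$\|\tilde e_{\hat H_p}\|_p\le\{1+o(1)\}M_p+o(n^{-1/3}).\tag{A.11}$$
Taking $H'=H''$ shows that $M_1\le3\min_H\|\tilde e_H\|_1$.

**Step 5. We return to the full sample and all bandwidths.** The difference $\hat f_H-\tilde f_H$ is $m/n$ times the difference of the kernel estimates from the two subsamples. Apply the supremum bound in the proof of Lemma 8(b) to each subsample. For $H\in\mathcal H_n^\circ$ and $H'\in\mathcal G_n$ within $n^{-2}$ of $H$, this gives $\|\hat f_H-\tilde f_{H'}\|_\infty\le C\sigma_H\Lambda^{-1/2}$ with high probability. By Lemma 6(b),
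$$\sup_\Gamma|e_H-\tilde e_{H'}|\le C\sigma_H\Lambda^{-1/2}.\tag{A.12}$$
Theorem 1 now implies that $\|\tilde e_{H'}\|_p=\{1+o(1)\}\ell_p(\hat R_H)$, uniformly.

The bandwidth $n^{-1/(2\beta+d)}I$ lies in $\mathcal H_n^\circ$. By (A.2) and Lemma 8, it has $\ell_p\le C\Lambda^{1/2}n^{-\beta/(2\beta+d)}$. Outside $\mathcal H_n^\circ$, Theorem 1(ii) gives $\ell_p\ge c\Lambda^{-3d/2}n^{-1/(d+2)}$, which is of larger order because $\beta>1$. The infimum over $\mathcal H_n$ therefore equals that over $\mathcal H_n^\circ$.

This infimum is at least $cn^{-2/(d+4)}\ge cn^{-1/3}$, so the remainder in (A.11) is negligible. Hence the ratios in (i) and (ii) are at most $1+o(1)$ and $3+o(1)$ with high probability.

**Step 6. Two derivatives.** Suppose that $f$ is $C^2$ near $\Gamma$, and take $h=An^{-1/(d+4)}$ for a constant $A$. Then $4(f_{hI}-f)-(f_{2hI}-f)=o(h^2)$ uniformly on $\Gamma$. By (A.4), the integral of this function over $R$ is also $o(h^2)$. From (A.2) and Lemma 8(b) and (c), with high probability,
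$$\|4e_{hI}-e_{2hI}\|_1\le C\sigma_{hI}+o(h^2)=\{CA^{-d/2}+o(1)\}\,n^{-2/(d+4)} .$$
By (A.12), the same bound holds for $\min\|\tilde e^\sharp\|_1$. Since $A$ is arbitrary, for each $\varepsilon>0$ the ratio in (ii) is at most $1+\varepsilon$ with high probability.

The almost sure statements follow from the Borel–Cantelli lemma. The risk statements follow because exceptional events contribute $O(n^{-2})$, while the oracle risk is at least $cn^{-2p/(d+4)}$. ∎

### Proof of Corollary 3

Combine Theorem 2 with (A.6) at $H=n^{-1/(2\beta+d)}I$. ∎

### Proof of Theorem 4

The following lemma, also used for Theorem 5, produces a density that does not depend on $n$.

**Lemma 9.** *Let $\gamma_0\le\infty$, and let $\mathcal D$ be a nonempty set of densities satisfying (A1) with exponent $\beta$. Suppose that for each $f_0\in\mathcal D$ and $\gamma<\gamma_0$ there are $f_n\in\mathcal D$ with $\|f_n-f_0\|_*\to0$ and $\mathrm{RR}_p(\hat A_n,f_n)>\gamma$ for all large $n$. Then some density $f$ satisfying (A1) with exponent $\beta$ has $\limsup_n\mathrm{RR}_p(\hat A_n,f)\ge\gamma_0$.*

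*Proof.* Fix $n$, and perturb a density satisfying (A1) by $o(1)$ in $\|\cdot\|_*$. The level, the region (in measure) and the law of the sample (in total variation) all change by $o(1)$. The loss $L_p(A)$ changes by $o(1)\{1+L_p(A)\}$, uniformly in $A$; for $p=2$ this follows from (2.1).

Thus $\mathbb EL_p(\hat A_n)$ is lower semicontinuous in $f$, and by (A.5) each $\mathbb EL_p(\hat R_H)$ is continuous. The condition $\mathrm{RR}_p(\hat A_n,f)>\gamma$ is therefore open.

Take $\gamma_k\uparrow\gamma_0$. We can choose inductively $n_k\uparrow\infty$ and nested closed balls of densities, with centers in $\mathcal D$ and radii tending to zero, such that (A1) and $\mathrm{RR}_p(\hat A_{n_k},\cdot)>\gamma_k$ hold on the $k$th ball. By completeness, the balls have a common point. ∎

Let $\mathcal D$ consist of the densities on $\mathbb R$ that have bounded derivatives of all orders, satisfy (A1) and have a two-point contour. Fix $f_0\in\mathcal D$ with contour $\{z_1,z_2\}$, and fix $\varepsilon\in(0,1)$. Constants below do not depend on $\varepsilon$.

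Fix a smooth function $\kappa$, supported in $[-1,1]$, with $\kappa=1$ near 0 and $\int\kappa=0$. Let $Y$ be standard normal. Choose $\psi\in C_c^\infty(\mathbb R)$ with
$$\int\psi=0,\qquad\mathbb E\psi(Y)=0,\qquad\mathbb E\psi(2Y)=1,$$
which is possible because the three functionals are linearly independent. Put $b=n^{-1/5}$, $a=b^2/\varepsilon$ and $s=\varepsilon^2b$. For $\theta=0,1$, let
$$f^{(\theta)}(x)=f_0(x)+a\psi\Big(\frac{x-z_1}b\Big)+\theta a\kappa\Big(\frac{x-z_1}s\Big).$$
Since $\beta<2$, we have $\|f^{(\theta)}-f_0\|_*\to0$, and $f^{(\theta)}\in\mathcal D$ for large $n$. By Lemma 6(b), the contour points of $f^{(\theta)}$ are within $O(a)=o(s)$ of $z_1$ and $z_2$.

Under $f^{(\theta)}$, use the bandwidth $(1+\theta)b$. At the contour point near $z_1$, the three summands contribute biases $O(b^2)$, $\theta a+o(a)$ and $-\theta a+O(as/b)$. The total is $O(b^2)$, as it is near $z_2$. By (A.6), the oracle risk is at most $Cb^{2p}$ under both densities.

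On the contour of $f^{(0)}$, the difference $f^{(1)}-f^{(0)}$ takes the values $a$ and $0$. By Lemma 6(a), the two HDRs therefore differ by a set of measure at least $ca$, located near $z_1$ and $z_2$. By (A.1), the losses of any set under the two densities sum to at least $ca^p$.

The chi-squared divergence between the two densities is at most $Ca^2s=C/n$. The laws of the two samples are thus at total variation distance at most $1-c$, so $\hat A_n$ has risk at least $ca^p$ under one of them. Its relative risk there is at least $c\varepsilon^{-p}$. Lemma 9 with $\gamma_0=\infty$ completes the proof. ∎

### Proof of Theorem 5

Write $x=(x_1,x')$, and let $\mathbf e$ be the first coordinate vector. Let $\mathcal D$ consist of the densities that have bounded derivatives of all orders, satisfy (A1), and have gradient equal to a constant positive multiple of $\mathbf e$ on an open box meeting $\Gamma$.

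This class is nonempty. Take the standard normal density and its contour point on the negative first axis. Replace the density by its tangent plane within distance $\delta$ of that point, using a smooth cutoff, and renormalize. The gradient changes by $O(\delta)$ and the level by $O(\delta^2)$, so the new contour is regular and crosses the affine piece.

Fix $f_0\in\mathcal D$, with its flat piece of contour in $\{x_1=0\}$, and fix a small $\varepsilon>0$. Constants written $C$ do not depend on $\varepsilon$, but $O(\cdot)$ and $o(\cdot)$ terms may. Fix $\beta'\in(\beta,2)$ and put
$$b=n^{-1/(d+4)},\qquad a=b^2/\varepsilon,\qquad s=a^{1/\beta'},\qquad M=\lceil1/\varepsilon\rceil .$$
Both $a/s$ and $s/b$ tend to zero polynomially.

By Theorem 1(ii) and the Remark, there is a constant $C_0$ such that, for densities near $f_0$ and with high probability, $\ell_1(\hat R_H)\ge3a$ whenever $\sigma_H+h^2>C_0a$. Call the other bandwidths *central*. They lie in $\mathcal H_n^\circ$ for large $n$. Their values of $r_H=|H\mathbf e|/b$ lie in a compact interval $\mathcal I\subset(0,\infty)$ that contains $[1,2]$ and does not depend on $n$.

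**Step 1. A prescribed bias curve.** Choose a continuous curve $\gamma=(\gamma_1,\dots,\gamma_M)$ from $\mathcal I$ into the probability simplex that passes through the $j$th vertex at some $r_j\in[1,2]$, for each $j$.

Since $\mathbb E(rY)^{2l}$ is a positive multiple of $r^{2l}$, the Weierstrass theorem gives even polynomials $\psi_i$ for which $\mathbb E\psi_i(rY)$ approximates $\gamma_i(r)$ uniformly on $\mathcal I$. Cutting these off near zero and infinity, we obtain $\psi_i\in C_c^\infty(\mathbb R\setminus\{0\})$ with
$$\sum_{i=1}^M|\mathbb E\psi_i(rY)-\gamma_i(r)|\le\varepsilon,\qquad r\in\mathcal I .$$

Take a cube $Q$ compactly contained in the flat piece, with $\nu(Q)\le\varepsilon$. Choose $\chi_1,\dots,\chi_M\in C_c^\infty(Q)$ with disjoint supports, $\int\chi_i\,d\nu=0$ and $\int|\chi_i|\,d\nu=1$. Define
$$g_1(x)=a\sum_{i=1}^M\chi_i(x')\,\psi_i(x_1/b).$$

**Step 2. Matching moments.** For every $k\ge1$ there are finitely supported laws $\Pi_0$ and $\Pi_1$, with the same first $k$ moments, such that
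$$\int|\xi|\,d\Pi_0\le\varepsilon^2,\qquad\Pi_1(\{1\})\ge1-\varepsilon,\qquad\int|\xi-1|\,d\Pi_1\le1+\varepsilon.\tag{A.13}$$
To see this, let $p_0,\dots,p_k$ be the Lagrange basis polynomials for the nodes $y_0=0$ and $y_i=-T^i$, $1\le i\le k$. The signed measure $\delta_1-\sum_ip_i(1)\delta_{y_i}$ annihilates polynomials of degree at most $k$. As $T\to\infty$, the product formula for $p_i$ gives
$$p_0(1)\to1,\qquad Tp_1(1)\to-1,\qquad T^ip_i(1)\to0\quad(i\ge2).$$
For large $T$, take $\Pi_1$ and $\Pi_0$ to be the normalized positive and negative parts of this measure.

**Step 3. Undetectable perturbations.** Tile $\mathbb R^{d-1}$ by cubes of side $s$, indexed by $\iota$. Let $\zeta$ be a smooth $[0,1]$-valued function, compactly supported in the open unit cube and equal to 1 on a fraction at least $1-\varepsilon$ of it. Let $\zeta_\iota$ be its rescaled copies. With $\kappa$ as in the previous proof, define
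$$V(x')=\sum_\iota\xi_\iota\zeta_\iota(x'),\qquad g_2(x)=a\kappa(x_1/s)\,V(x')\sum_i\chi_i(x'),\qquad f=f_0+g_1+g_2 .$$
Under the $j$th prior, the $\xi_\iota$ are independent, with law $\Pi_1$ on cubes meeting the support of $\chi_j$ and law $\Pi_0$ elsewhere. Both perturbations integrate to zero, and $\|f-f_0\|_*=O(as^{-\beta})\to0$. Part of the box is unchanged, so $f\in\mathcal D$ for large $n$.

We claim that, for a suitable $k$, the $M$ mixture laws of the sample are within $o(1)$ of each other in total variation. Call the product of $[-s,s]$ with a cube meeting some $\operatorname{supp}\chi_i$ a *cell*. Since $\int\kappa=0$, the allocation of observations to cells has the same law for all $\xi$, as do the observations outside the cells.

Condition on this allocation. The cells are then independent under each mixture. In a cell with $n_\iota$ points, the joint density relative to its value at $\xi_\iota=0$ is $\prod_l\{1+\xi_\iota q(X_l)\}$, where $|q|=O(a)$ and $q$ has mean zero under the reference law.

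Expand this product in powers of $\xi_\iota$. The coefficients are orthogonal, and the $l$th has squared norm at most $\binom{n_\iota}{l}\|q\|_\infty^{2l}$. The terms with $l\le k$ cancel between $\Pi_0$ and $\Pi_1$. So the squared $L^2$ distance between the two mixtures is at most $\sum_{l>k}\{O(n_\iota a^2)\}^l$.

With probability tending to 1, all cells have $n_\iota=O(ns^d+\Lambda)$. Then
$$n_\iota a^2=O\{(s/b)^d+a^2\Lambda\}=O(n^{-c_1}),$$
where $c_1>0$ depends only on $d$ and $\beta'$. There are $O(n^2)$ cells, so any $k$ with $c_1(k+1)>4$ proves the claim.

**Step 4. The losses.** Within the box, the contour of $f$ is a graph on which $|x_1|=O(a)=o(s)$. There $g_1=0$, $\kappa(x_1/s)=1$ and $\partial_1f=\partial_1f_0$. In the coordinate $x'$, the measure $\nu$ on this graph is therefore the same as for $f_0$.

Let $H$ be central. The first coordinate under $K_H$ is $N(0,r_H^2b^2)$, and $\|K_H*g_2\|_\infty=O(as/b)=o(a)$. Hence, on the contour of $f$,
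$$|f_H-f-aT_H|\le Ch^2+o(a),\qquad T_H=\sum_i\chi_i\{\mathbb E\psi_i(r_HY)-V\},\tag{A.14}$$
where $T_H=0$ away from the graph over $Q$.

Let $\Xi=\xi\zeta(U)$, with $U$ uniform on the unit cube and independent of $\xi$, and let $0\le y\le1$. If $\xi\sim\Pi_0$, then $\mathbb E|y-\Xi|$ is within $\varepsilon^2$ of $y$. If $\xi\sim\Pi_1$, then (A.13) and the equality of means give
$$\mathbb P(\Xi=1)\ge1-2\varepsilon,\qquad1-\varepsilon\le\mathbb E|\Xi-1|\le1+2\varepsilon .$$
Splitting according to whether $\Xi=1$ shows that $\mathbb E|y-\Xi|$ is within $5\varepsilon$ of $2-y$.

The law of large numbers over the cubes holds uniformly in $y$, by Lipschitz continuity. So, with probability tending to 1 under the $j$th prior, all central $H$ satisfy
$$\big|\,\|T_H\|_1-\{3-2\gamma_j(r_H)\}\big|\le C\varepsilon,\qquad\Big|\int T_H\,d\nu\Big|\le\varepsilon.\tag{A.15}$$
Call such $\xi$ *typical*.

For typical $\xi$, combine (A.2), Lemma 8, (A.14) and (A.15). With high probability, for all central $H$,
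$$\int_{\Gamma'}|e_H-aT_H|\,d\nu\le C\nu(\Gamma')(\sigma_H+h^2+\varepsilon a)+o(a),$$
where $\Gamma'$ is either the whole contour or the graph over $Q$.

First take the whole contour and $H=r_jbI$, for which $\sigma_H+h^2\le C\varepsilon a$. Theorem 1(i) gives
$$\inf_{H\in\mathcal H_n}\mathbb E\ell_1(\hat R_H)\le(1+C\varepsilon)a.\tag{A.16}$$
Next take the graph over $Q$, which supports $T_H$ and has measure at most $\varepsilon$. With high probability, for every $H\in\mathcal H_n$,
$$\ell_1(\hat R_H)\ge\{3-2\gamma_j^*(H)-C\varepsilon\}a,\tag{A.17}$$
where $\gamma_j^*(H)=\gamma_j(r_H)$ for central $H$ and $\gamma_j^*(H)=0$ otherwise.

**Step 5. Conclusion.** We have $\sum_j\gamma_j^*(\hat H)\le1$. By Step 3, there is a $j$ for which the mean of $\gamma_j^*(\hat H)$ under the $j$th mixture is at most $1/M+o(1)$. Some typical $\xi$ therefore has $\mathbb E\gamma_j^*(\hat H)\le2\varepsilon$. For the corresponding density, (A.16) and (A.17) give $\mathrm{RR}_1(\hat R_{\hat H},f)\ge3-C\varepsilon$. This holds for all large $n$ and every small $\varepsilon$, so Lemma 9 with $\gamma_0=3$ completes the proof. ∎
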